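\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Brk}{Brk}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\codim}{codim}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\begin{document}
\title{Quadratic lower bounds on the strength of twisted determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic zero, the strength of a form of degree $d$ is at most $d-1$ times its Birch rank. Chen and Zhao showed that a factor linear in $d$ is necessary. We show that over $\Q$, and over every number field or $\ell$-adic field, a linear factor is not sufficient. The reduced norm of a central division algebra of prime degree $p$ has Birch rank $4$ and strength exactly $p^2$. In every degree $d$ we construct a form of Birch rank at most $8$ and strength at least $(\frac12-o(1))d^2$. Over an algebraically closed field, we prove that the determinant of every $1$-generic matrix of prime size $p$ has strength $p$. Symmetric and Hankel determinants then raise the known ratio of strength to Birch rank from $p/4$ to $p/3$. Finally, the smallest homogeneous algebraic branching program for the reduced norm has exactly $(p-1)p^2$ inner vertices. All the lower bounds come from the divisibility by $p$ of degrees of cycles.
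\end{abstract}
\maketitle

\section{Introduction}

The strength of a form is the least number of reducible forms that sum to it. Schmidt \cite{Sch} introduced it over $\Q$, as the $h$-invariant, in order to count integer points on varieties. It is also central to the proof of Stillman's conjecture by Ananyan and Hochster \cite{AH}. In both settings it is compared with the Birch rank, the codimension of the singular locus. For a field $k$, put
\[
C_k(d):=\sup_F\frac{\str_k(F)}{\Brk(F)},
\]
where $F$ runs over the nonzero forms of degree $d$ over $k$ in any number of variables. This paper concerns the growth of $C_k(d)$ with $d$.

Our first motivation is the gap between what is known over $\C$ and over $\Q$. For $k$ algebraically closed of characteristic zero, Kazhdan, Lampert and Polishchuk \cite[Theorem~A.2]{KLP} proved that $C_k(d)\le d-1$. Following work of Lampert and Moshkovitz \cite{LM} on the partition rank of the determinant, Chen and Zhao \cite{CZ} proved that $\str(\det_p)=p$ for every prime $p$. Hence $C_k(p)\ge p/4$, and linear growth is the right order along the primes. In arbitrary degree their lower bound has order $d^{0.475}$. Over non-closed fields there are upper bounds for strength whose constants depend on the degree; see \cite{BL,BDLZ,LZ}. We are not aware of an earlier lower bound for $C_\Q(d)$ that is more than linear.

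Our second motivation is algebraic complexity. Every inner layer of a homogeneous algebraic branching program gives a strength decomposition, and this is the basis of the lower bounds in \cite{Kum,GGIL}. The $n\times n$ determinant has such programs with $O(n^3)$ vertices \cite{MV}. Its strength is at most $n$, so strength cannot show that the cubic bound is optimal. We will see that it does show this for twisted forms of the determinant.

We now state the results. All fields have characteristic zero, and $p(d)$ is the largest prime not exceeding $d$. The twisted forms in question are the reduced norms $\Nrd_A$ of central simple algebras $A$.

\begin{theorem}\label{thm:main}
Let $A$ be a central division algebra of prime degree $p$ over $k$.
\begin{enumerate}
\item We have $\str_k(\Nrd_A)=p^2$ and $\Brk(\Nrd_A)=4$.
\item For all $d\ge p$ and $m\ge1$, there is a form $F$ of degree $d$ over $k$ with
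\[
\Brk(F)\le 8m,\qquad \str_k(F)\ge \frac{mp^2}{2}.
\]
\end{enumerate}
In particular, if $k$ is a number field, a finite extension of $\Q_\ell$, or $\C(s,t)$, then
\[
C_k(d)\ge\frac{p(d)^2}{16}=\Bigl(\frac1{16}-o(1)\Bigr)d^2
\]
for all $d\ge 2$, and $C_k(d)\ge d^2/4$ when $d$ is prime.
\end{theorem}

So the inequality of \cite{KLP} fails over $\Q$, even after multiplication by an absolute constant, and it fails for forms of bounded Birch rank in every large degree.

Over algebraically closed fields we extend the theorem of Chen and Zhao to all $1$-generic matrices, in the sense of Eisenbud \cite{Eis}.

\begin{theorem}\label{thm:generic}
Let $k$ be algebraically closed and let $p$ be prime. The determinant of a $1$-generic $p\times p$ matrix of linear forms has strength $p$. This applies to the generic symmetric and Hankel matrices, and consequently $C_k(p)\ge p/3$.
\end{theorem}

The last result is an exact complexity.

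\begin{theorem}\label{thm:abp}
Let $A$ be a central division algebra of prime degree $p$ over $k$. The least number of inner vertices of a homogeneous algebraic branching program over $k$ computing $\Nrd_A$ is $(p-1)p^2$.
\end{theorem}

The idea of obstructing a short decomposition by an intersection class modulo $p$ is due to Chen and Zhao, who work in the Chow ring of $\mathrm{PGL}_p$. We work instead with cycles on the hypersurface itself. A decomposition with $r$ terms produces a cycle of codimension $r$ in the ambient space, supported on the hypersurface and of degree prime to $p$. This cycle is defined over the ground field, so it is constrained by the classical fact that a division algebra of degree $p$ survives all extensions of degree prime to $p$.

To reach arbitrary degrees, we multiply the partial derivatives of the reduced norm by Fermat forms in new variables. We then extract a coefficient, as in the weak monotonicity lemma of \cite{CZ}. In that lemma the extraction costs a factor of the order of the prime gap. Here the cost is absorbed by the number of new variables, and only a factor of $2$ is lost in the strength.

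These results leave two problems open. We do not determine the first-order asymptotics of $\str_\C(\det_n)$, asked for in \cite{CZ}, and we do not prove a matching upper bound for $C_\Q(d)$.

Section~\ref{sec:pre} collects definitions and standard facts. Section~\ref{sec:cycles} studies degrees of cycles on determinantal hypersurfaces. Theorems~\ref{thm:main}, \ref{thm:generic} and \ref{thm:abp} are proved in Sections~\ref{sec:main}, \ref{sec:generic} and \ref{sec:abp}. Section~\ref{sec:remarks} lists some questions.

\section{Preliminaries and notation}\label{sec:pre}

Throughout, $k$ is a field of characteristic zero with algebraic closure $\bar k$. For forms $f_1,\dots,f_r$ in $N$ variables over $k$, we write $V_+(f_1,\dots,f_r)$ for their zero scheme in $\PP^{N-1}_k$. A subvariety is an integral closed subscheme. Inclusions between closed subschemes are meant set-theoretically, so they can be tested on $\bar k$-points.

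\subsection{Rank notions for homogeneous polynomials}

\begin{definition}
Let $F\in k[x_1,\dots,x_N]$ be a form of degree $d\ge2$. Its \emph{strength} $\str_k(F)$ is the least $r$ such that
\[
F=\sum_{i=1}^r f_ig_i,
\]
where $f_i,g_i$ are forms over $k$ of positive degree with $\deg f_i+\deg g_i=d$. Its \emph{Birch rank} $\Brk(F)$ is the codimension in $\mathbb A^N_{\bar k}$ of the common zero locus of the first partial derivatives of $F$.
\end{definition}

Euler's formula gives $\str_k(F)\le N$. By the product rule, the partial derivatives of $\sum f_ig_i$ vanish wherever all the $f_i$ and $g_i$ do.

\subsection{Central simple algebras}

We refer to \cite[Chapters 2 and 4]{GS}. A central simple algebra $A$ of degree $n$ over $k$ has dimension $n^2$, and $A\otimes_k\bar k\cong\Mat_n(\bar k)$. Under this isomorphism the determinant and the trace descend to forms $\Nrd_A$ and $\Trd_A$ over $k$. An element of $A$ is invertible exactly when its reduced norm is nonzero. We use the following standard fact \cite[Section~4.5]{GS}.

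\begin{lemma}\label{lem:index}
Let $A$ be a central division algebra of degree $n$ over $k$, and let $L/k$ be a finite extension of degree prime to $n$. Then $A\otimes_kL$ is a division algebra.
\end{lemma}

Number fields and finite extensions of $\Q_\ell$ carry central division algebras of every degree, by class field theory. Over $\C(s,t)$ the symbol algebra $(s,t)_n$ is one of degree $n$. For an explicit example over $\Q$, take a cyclic extension $L/\Q$ of prime degree $p$ with Galois group $\langle\sigma\rangle$, and a prime $q$ that is inert in $L$. Every nonzero norm from $L$ has $q$-adic valuation divisible by $p$, so $q$ is not a norm. The cyclic algebra $(L/\Q,\sigma,q)$ is therefore a division algebra.

\subsection{Preliminaries on intersection theory}

We follow \cite{Ful}. The degree of a class $\gamma\in CH_j(X)$, for $X\subset\PP^{N-1}_k$ closed, is the degree of the zero-cycle $c_1(\mathcal O(1))^j\cap\gamma$. A closed point $x$ has degree $[k(x):k]$. The following form of B\'ezout's theorem does not require the intersection to be proper.

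\begin{lemma}\label{lem:bezout}
Let $f_1,\dots,f_r$ be forms of degrees $d_1,\dots,d_r\ge1$ in $N$ variables over $k$, with $r\le N-1$. Then $V_+(f_1,\dots,f_r)$ supports a cycle of dimension $N-1-r$ and degree $d_1\cdots d_r$.
\end{lemma}

\begin{proof}
Each $f_i$ defines a pseudo-divisor $D_i$ with line bundle $\mathcal O(d_i)$ and support $V_+(f_i)$. The class $D_1\cdots D_r\cdot[\PP^{N-1}]$ lies in $CH_{N-1-r}(V_+(f_1,\dots,f_r))$, and its image in $CH_*(\PP^{N-1})$ is $\prod_i c_1(\mathcal O(d_i))\cap[\PP^{N-1}]$; see \cite[Sections~2.3--2.5]{Ful}.
\end{proof}

\section{Cycles on determinantal hypersurfaces}\label{sec:cycles}

\begin{definition}
Let $p$ be a prime and let $X\subset\PP^{N-1}_k$ be closed. We write $\iota_p(X)$ for the least codimension in $\PP^{N-1}_k$ of a subvariety of $X$ whose degree is prime to $p$. If there is no such subvariety, we put $\iota_p(X)=N$.
\end{definition}

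\begin{lemma}\label{lem:criterion}
Let $f_1,\dots,f_r$ be forms over $k$ of degrees prime to $p$. If $V_+(f_1,\dots,f_r)\subset X$, then $r\ge\iota_p(X)$. In particular, every form $F$ of degree $p$ satisfies
\[
\str_k(F)\ge\iota_p(V_+(F)).
\]
\end{lemma}

\begin{proof}
Suppose that $r<\iota_p(X)$, so that $r\le N-1$. Lemma~\ref{lem:bezout} gives a cycle supported on $X$ whose degree is prime to $p$. Its components have codimension $r$ in $\PP^{N-1}_k$, so each has degree divisible by $p$. This is a contradiction.

If $F=\sum_{i=1}^rf_ig_i$ has degree $p$, then $1\le\deg f_i\le p-1$ and $V_+(f_1,\dots,f_r)\subset V_+(F)$. The second claim follows from the first.
\end{proof}

We estimate $\iota_p$ in two situations. In the first it is as large as possible.

\begin{lemma}\label{lem:division}
Let $A$ be a central division algebra of prime degree $p$ over $k$, and let $m\ge1$. Let $X\subset\PP(A^m)$ be defined by $\Nrd_A(x_1)=\dots=\Nrd_A(x_m)=0$. Then $\iota_p(X)=mp^2$.
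\end{lemma}

\begin{proof}
Let $L$ be the residue field of a closed point of $X$. This point gives a nonzero tuple in $(A\otimes_kL)^m$ whose entries all have reduced norm zero. Hence $A\otimes_kL$ has a nonzero element that is not invertible, and Lemma~\ref{lem:index} shows that $p$ divides $[L:k]$.

The degree of a subvariety $V\subset X$ is the degree of a zero-cycle on $V$, so it is divisible by $p$ as well. Therefore $\iota_p(X)=\dim_kA^m=mp^2$.
\end{proof}

In the second situation the field is algebraically closed.

\begin{definition}
A linear subspace $\mathcal M\subset\Mat_n(\bar k)$ is \emph{$1$-generic} if for all nonzero $u,v\in\bar k^n$ there is $M\in\mathcal M$ with $u^{T}Mv\ne0$. Equivalently, $\mathcal Mv=\bar k^n$ for every $v\neq0$. A matrix of linear forms is $1$-generic if its space of values is.
\end{definition}

\begin{lemma}\label{lem:binomial}
Let $k=\bar k$, let $p$ be prime, and let $\mathcal M\subset\Mat_p(k)$ be $1$-generic. Let $X\subset\PP(\mathcal M)$ be the locus of singular matrices. Then $\iota_p(X)\ge p$.
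\end{lemma}

\begin{proof}
Note that $\dim\mathcal M\ge p$. Consider
\[
\widetilde X=\{([M],[v]):Mv=0\}\subset\PP(\mathcal M)\times\PP^{p-1},
\]
and let $H$ and $h$ be the hyperplane classes of the two factors. For $v\ne0$ the map $M\mapsto Mv$ is onto $k^p$. So $\widetilde X$ is a projective bundle over $\PP^{p-1}$, of dimension $\dim\PP(\mathcal M)-1$. It is cut out transversally by $p$ equations of bidegree $(1,1)$, so its class is $(H+h)^p$. By the projective bundle theorem \cite[Theorem~3.3]{Ful}, the group $CH_*(\widetilde X)$ is generated by the classes $H^ah^b\cap[\widetilde X]$.

Let $V\subset X$ be a subvariety of codimension $c<p$ in $\PP(\mathcal M)$. The matrix at the generic point of $V$ has a nonzero kernel vector with entries in $k(V)$. This gives a subvariety $\widetilde V\subset\widetilde X$ that maps birationally onto $V$. It has codimension $c-1$ in $\widetilde X$, so there are integers $n_b$ with
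\[
[\widetilde V]=\sum_{b=0}^{c-1}n_b\,H^{c-1-b}h^b\cap[\widetilde X].
\]
Multiplying by $H^{\dim V}$ and integrating over $\PP(\mathcal M)\times\PP^{p-1}$, we obtain
\[
\deg V=\sum_{b=0}^{c-1}n_b\int H^{\dim V+c-1-b}\,h^b\,(H+h)^p=\sum_{b=0}^{c-1}n_b\binom{p}{b+1}.
\]
Since $1\le b+1\le c<p$, every binomial coefficient in the sum is divisible by $p$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The prime degree case now follows directly.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
Lemma~\ref{lem:criterion}, together with Lemma~\ref{lem:division} for $m=1$, gives $\str_k(\Nrd_A)\ge p^2$. Equality holds because the form has $p^2$ variables. Over $\bar k$ the form becomes $\det_p$. Its partial derivatives vanish exactly on the matrices of rank at most $p-2$, and these form an irreducible variety of codimension $4$.
\end{proof}

In degree $d>p$ this argument fails for two reasons. The hypersurface itself may have degree prime to $p$, and a decomposition may contain factors of degree $p$. The following construction avoids both difficulties.

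Let $u_1,\dots,u_s\in k[x_1,\dots,x_N]$ be forms of the same degree $\delta\ge1$, and let $e,M\ge1$. Introduce variables $y_{jl}$ for $1\le j\le s$ and $1\le l\le M$, and put
\begin{equation}\label{eq:F}
F(x,y)=\sum_{j=1}^su_j(x)\,h_j(y),\qquad h_j(y)=\sum_{l=1}^My_{jl}^{\,e}.
\end{equation}
This form has degree $\delta+e$. We first check that its Birch rank is bounded independently of $s$, $e$ and $M$.

\begin{lemma}\label{lem:birch}
If $u_1,\dots,u_s$ vanish on a subvariety $Z\subset\mathbb A^N_{\bar k}$ of codimension $c$, then $\Brk(F)\le2c$.
\end{lemma}

\begin{proof}
Let $Z^\circ$ be the smooth locus of $Z$. On $Z^\circ\times\mathbb A^{sM}$ all the derivatives $\partial F/\partial y_{jl}$ vanish. The remaining derivatives form the covector $\sum_jh_j(y)\,du_j$. It is a section of the pullback of the conormal bundle of $Z^\circ$, which has rank $c$. The section vanishes at $y=0$. Its zero locus is therefore nonempty, and has codimension at most $c$ in $Z^\circ\times\mathbb A^{sM}$.
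\end{proof}

The next lemma is the key step. It shows that in a short decomposition of $F$, the factors of degree at most $\delta$ already force all the $u_j$ to vanish.

\begin{lemma}\label{lem:low}
Suppose that $F=\sum_{i=1}^rf_ig_i$ is a strength decomposition with $2r(\delta+1)<M$. Let $\mathcal L$ consist of the forms $\phi(x,0)$, where $\phi$ runs over those of $f_1,g_1,\dots,f_r,g_r$ that have degree at most $\delta$. Then
\[
V_+(\mathcal L)\subset V_+(u_1,\dots,u_s).
\]
\end{lemma}

\begin{proof}
Suppose that $\xi\in\bar k^N$ is a common zero of $\mathcal L$ and that $u_{j_0}(\xi)\ne0$ for some $j_0$. With a new variable $t$, write
\[
f_i(t\xi,y)=\sum_{a\ge0}f_{i,a}(y)\,t^a,\qquad g_i(t\xi,y)=\sum_{a\ge0}g_{i,a}(y)\,t^a.
\]
The coefficient $f_{i,a}$ is a form of degree $\deg f_i-a$, and it is zero if $a>\deg f_i$. If $a=\deg f_i\le\delta$, then $f_{i,a}=f_i(\xi,0)=0$ by the choice of $\xi$. Hence $f_{i,a}(0)=0$ for all $0\le a\le\delta$. The same holds for $g_{i,a}$.

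Comparing the coefficients of $t^\delta$ in the two expressions for $F(t\xi,y)$ gives
\[
h(y):=\sum_{j=1}^su_j(\xi)\,h_j(y)=\sum_{i=1}^r\sum_{a=0}^{\delta}f_{i,a}(y)\,g_{i,\delta-a}(y).
\]
Let $W\subset\mathbb A^{sM}_{\bar k}$ be the common zero locus of the $2r(\delta+1)$ polynomials on the right. It contains the origin, so Krull's height theorem gives $\codim W\le2r(\delta+1)<M$.

By the product rule, all partial derivatives of $h$ vanish on $W$. Among them are
\[
\frac{\partial h}{\partial y_{j_0l}}=e\,u_{j_0}(\xi)\,y_{j_0l}^{\,e-1},\qquad 1\le l\le M.
\]
If $e=1$, this makes $W$ empty. If $e\ge2$, it gives $\codim W\ge M$. Both are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
Let $x=(x_1,\dots,x_m)\in A^m$, so that $N=mp^2$. Let $u_1,\dots,u_s$ be the first partial derivatives of $\Nrd_A(x_1),\dots,\Nrd_A(x_m)$ with respect to a $k$-basis of $A$. They have degree $\delta=p-1$. Define $F$ by \eqref{eq:F} with
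\[
e=d-p+1,\qquad M=mp^3.
\]
Then $F$ is a form of degree $d$ over $k$.

Over $\bar k$, the $u_j$ vanish on the variety of $m$-tuples of matrices of rank at most $p-2$. This variety has codimension $4m$, so Lemma~\ref{lem:birch} gives $\Brk(F)\le8m$.

Suppose that $F$ has a strength decomposition over $k$ with $r$ terms, where $2r<mp^2$. Then $2r(\delta+1)=2rp<M$, so Lemma~\ref{lem:low} applies. It gives a collection $\mathcal L$ of at most $2r$ forms over $k$, with degrees between $1$ and $p-1$, such that $V_+(\mathcal L)\subset V_+(u_1,\dots,u_s)$. By Euler's formula, the last set is contained in the scheme $X$ of Lemma~\ref{lem:division}. Lemma~\ref{lem:criterion} now gives $2r\ge\iota_p(X)=mp^2$, a contradiction.

Each field listed in the theorem carries a central division algebra of degree $p(d)$. Part (2) then gives $C_k(d)\ge p(d)^2/16$, and $p(d)=(1-o(1))d$ by the prime number theorem. The bound for prime $d$ is part (1).
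\end{proof}

\section{Strength of $1$-generic determinants}\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\mathcal M\subset\Mat_p(k)$ be the space of values of the matrix. Restrict the variables to a subspace that maps isomorphically onto $\mathcal M$. This cannot increase strength, so for the lower bound it suffices to treat $\det|_{\mathcal M}$. Lemmas~\ref{lem:criterion} and \ref{lem:binomial} give $\str_k(\det|_{\mathcal M})\ge p$. Expansion along a row gives a decomposition with $p$ terms.

For a Hankel matrix $M=(a_{i+j})_{0\le i,j<p}$, we have $u^TMv=\sum_{i,j}a_{i+j}u_iv_j$. This vanishes for all Hankel matrices only if $(\sum_iu_iz^i)(\sum_jv_jz^j)=0$, that is, only if $u=0$ or $v=0$. So the Hankel matrices form a $1$-generic space. The same is then true of the larger space of symmetric matrices.

The partial derivatives of the symmetric determinant are nonzero multiples of its minors of size $p-1$. They vanish exactly on the symmetric matrices of rank at most $p-2$, which have codimension $3$. The symmetric determinant thus has Birch rank $3$, and $C_k(p)\ge p/3$.
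\end{proof}

The case $\mathcal M=\Mat_p(k)$ is the theorem of Chen and Zhao \cite{CZ}. The Hankel determinant shows that their value $p$ is already attained on a subspace of dimension $2p-1$. Together with Theorem~\ref{thm:main}, their theorem also determines the effect of extending the field.

\begin{corollary}
If $A$ is a central division algebra of prime degree $p$ over $k$, then
\[
\str_k(\Nrd_A)=p\cdot\str_{\bar k}(\Nrd_A)=\frac{p^2}{4}\,\Brk(\Nrd_A).
\]
\end{corollary}

Two losses, each linear in the degree, therefore occur for the same form. One arises in passing from Birch rank to strength over $\bar k$, and the other in descending from $\bar k$ to $k$.

\section{Branching programs for the reduced norm}\label{sec:abp}

A \emph{homogeneous algebraic branching program} of degree $d$ over $k$ is a directed graph with layers $0,\dots,d$. Layer $0$ consists of a source and layer $d$ of a sink. The other vertices are called \emph{inner}. Each edge goes from one layer to the next and is labelled by a linear form over $k$. The program computes the sum, over all paths from the source to the sink, of the product of the labels along the path.

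\begin{proof}[Proof of Theorem~\ref{thm:abp}]
Fix an inner layer $j$ of a program for $\Nrd_A$. For a vertex $w$ in this layer, let $f_w$ be the form computed from the source to $w$, and let $g_w$ be the form computed from $w$ to the sink. Then
\[
\Nrd_A=\sum_wf_wg_w,\qquad \deg f_w=j,\quad\deg g_w=p-j.
\]
By Theorem~\ref{thm:main}(1), the layer has at least $p^2$ vertices. There are $p-1$ inner layers, which proves the lower bound.

For the upper bound we use the classical Faddeev--LeVerrier recursion. For $x\in A$, put $B_0=1$ and
\[
B_j=xB_{j-1}-\frac1j\Trd_A(xB_{j-1})\cdot1,\qquad 1\le j\le p-1.
\]
Then
\[
\Nrd_A(x)=\frac{(-1)^{p-1}}{p}\Trd_A(xB_{p-1}).
\]
Indeed, this can be checked over $\bar k$, where it follows from Newton's identities for the eigenvalues of $x$.

Fix a $k$-basis of $A$, and let the vertices of layer $j$ represent the $p^2$ coordinates of $B_j$. Each coordinate of $B_j$ is a combination of the coordinates of $B_{j-1}$ whose coefficients are linear forms in $x$ over $k$. These coefficients are the edge labels, and the final formula gives the edges into the sink. The resulting program has $(p-1)p^2$ inner vertices.
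\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Is quadratic growth the truth over $\Q$?}
Theorem~\ref{thm:main} gives $C_\Q(d)=\Omega(d^2)$. We do not know whether $C_\Q(d)=O(d^2)$, or even whether $C_\Q(d)$ is bounded by a polynomial. Lemmas~\ref{lem:criterion}, \ref{lem:birch} and \ref{lem:low} indicate where a larger example could come from. It would suffice to find forms of a common degree less than $p$, in many more than $p^2$ variables, whose zero scheme has bounded codimension and no closed point of degree prime to $p$.

\subsection{What happens for algebras of composite degree?}
Let $k$ contain $\C$, and let $A$ be a central division algebra of degree $n$ over $k$. A maximal subfield $L$ has degree $n$ and splits $A$, so any decomposition of $\det_n$ over $\C$ gives one of $\Nrd_A$ over $L$. Expanding one factor of each term in a $k$-basis of $L$ and applying $\frac1n\operatorname{Tr}_{L/k}$ gives
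\[
\str_k(\Nrd_A)\le n\cdot\str_\C(\mathrm{det}_n).
\]
A lower bound $(1-o(1))n^2$ for one such algebra in each degree would therefore imply $\str_\C(\det_n)=n-o(n)$. Our argument does not give this, because for composite $n$ the degrees of the factors can share prime divisors with $n$.

\subsection{What is the best constant over $\C$?}
Theorem~\ref{thm:generic} and \cite{KLP} give
\[
\frac13\le\limsup_{d\to\infty}\frac{C_\C(d)}{d}\le1.
\]
It would be interesting to know whether the symmetric determinants are asymptotically extremal.

\end{document}
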